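\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\F}[1]{{\mathcal F}_{\omega}(#1)}
\newcommand{\Pk}{{\mathcal P}^{(k)}_{\omega}}
\newcommand{\Card}{\operatorname{Card}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{On affine functions and the $k$-Abelian complexity of infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karhum\"aki, Saarela and Zamboni proved that an aperiodic infinite word has at least $\min\{n+1,2k\}$ classes of factors of length $n$ under $k$-Abelian equivalence, and that equality holds for all $n$ precisely when the word is Sturmian. In this paper we give a short, self-contained proof. We regard words as real vectors, and use the fact that the factors of an aperiodic word satisfy no affine relation. The lower bound is then a comparison of two dimensions. The Sturmian count follows by summing an affine function along a factor. For the converse with $k$ finite, we show that the number of $1$'s in a factor of given length satisfies a quadratic equation.
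\end{abstract}

\end{frontmatter}

\section{Introduction}

Two classical theorems single out Sturmian words, that is, aperiodic balanced binary words, by counting factors. Among aperiodic words they are the ones with $n+1$ factors of each length $n$, and also the ones with two Abelian classes of factors of each positive length \cite{MH38,MH40,CH}. Here \emph{aperiodic} means not ultimately periodic. A word over $\{0,1\}$ is \emph{balanced} if the numbers of $1$'s in any two factors of equal length differ by at most one.

Karhum\"aki, Saarela and Zamboni \cite{KSZ} showed that these theorems are the two ends of one family. Let $A$ be a finite alphabet and $k\in\ints^+\cup\{+\infty\}$, and write $|u|_w$ for the number of occurrences of $w$ in $u$. Finite words $u$ and $v$ are \emph{$k$-Abelian equivalent}, written $u\sim_k v$, when $|u|_w=|v|_w$ for all non-empty $w$ of length at most $k$. For $\omega\in A^\nats$, let $\F{n}$ be its set of factors of length $n$, and put
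\[
\rho_\omega(n)=\Card\F{n},\qquad
\Pk(n)=\Card\bigl(\F{n}/\!\sim_k\bigr),\qquad
q^{(k)}(n)=\min\{n+1,2k\}.
\]
Thus $\mathcal P^{(+\infty)}_\omega=\rho_\omega$. The main result of \cite{KSZ} (Corollary~3.3 and Theorem~4.1 there) says that for each fixed $k$ and each aperiodic $\omega\in A^\nats$:
\begin{itemize}
\item $\Pk(n)\geq q^{(k)}(n)$ for every $n$;
\item equality holds for every $n$ if and only if $\omega$ is Sturmian.
\end{itemize}

The original proof has three parts. The lower bound is an induction on $k$ using special factors. The count for Sturmian words rests on a second induction, which describes $\sim_k$ on their factors, and on the structure of lexicographically consecutive factors \cite{BDZ}. The converse compares $\omega$ with a Sturmian word having the same short factors, through a case analysis of bispecial factors and palindromes. Peltom\"aki and Whiteland \cite{PW} later recovered the Sturmian count from circle rotations, taking the description of $\sim_k$ in \cite{KSZ} as an input. Charlier, Puzynina and Zamboni \cite{CPZ} proved related theorems for permutation groups, with a converse that follows the same plan as in \cite{KSZ}.

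We derive all three parts from one dimension count. It gives the lower bound, and it shows that in the case of equality \emph{every $k$-Abelian invariant of a factor is an affine function of a few of its partial sums}. Applied to the indicator function of a word, this yields the Sturmian count. Applied to the square of the number of $1$'s, it yields the converse for finite $k$. The converse for $k=+\infty$ is the classical theorem recalled above, and we include a short proof of it, so that no result on words has to be quoted.

Several ingredients have earlier sources. The invariant $\pi$ below is a numerical form of the relation $\mathcal R_k$ of \cite{KSZ}, and Lemma~\ref{invariant} is an observation from that paper. Lemma~\ref{chain} is a standard kind of consequence of balance; for Sturmian words the count appears in \cite{CPZ} and in Carey and Clampitt \cite{CC}. Passing from low complexity to a linear relation between letters is the starting point of the work of Kari and Szabados \cite{KS} on Nivat's conjecture. The simplex formed by the factors of a Sturmian word was studied by O'Bryant \cite{OB}. Berth\'e and Cecchi Bernales \cite{BC} use coboundaries to pass from letters to factors in questions of balance, which is close in spirit to our identity \eqref{count}. What we add is the use of the equality case of the dimension count to prove both directions of the characterization.

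The paper is arranged as follows. In \S\ref{back} we introduce partial sums. In \S\ref{periodicity} we carry out the dimension count, and in \S\ref{sturm} we deduce the characterization of Sturmian words. We do not consider the results of \cite{KSZ} on the number of classes in $A^n$ or on repetitions.

\section{$k$-Abelian equivalence \& partial sums}\label{back}

Renaming letters does not change $\Pk$, so we take $A\subset\reals$, and $A=\{0,1\}$ for binary words. A word of length $n$ is then a vector of $\reals^n$. We assume $n\geq1$ throughout, since $\Pk(0)=q^{(k)}(0)=1$. For $u=u_1\cdots u_n\in\reals^n$ put
\[
s_0(u)=0,\qquad s_j(u)=u_1+\cdots+u_j,\qquad s(u)=s_n(u).
\]
Given $k$ and $n$, we keep only the partial sums near the two ends:
\[
J=\{\,j\in\{1,\ldots,n\} : j<k \text{ or } j>n-k\,\},
\qquad
\pi(u)=\bigl(s_j(u)\bigr)_{j\in J}.
\]
The map $\pi:\reals^n\to\reals^J$ is linear and onto, and
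\begin{equation}\label{dim}
\Card J+1=\min\{n,2k-1\}+1=q^{(k)}(n).
\end{equation}

\begin{lemma}\label{invariant}
If $u,v\in A^n$ and $u\sim_k v$, then $\pi(u)=\pi(v)$.
\end{lemma}

\begin{proof}
For $0<|w|<k$, the number $|u|_w-\sum_{a\in A}|u|_{aw}$ is $1$ if $w$ is a prefix of $u$, and $0$ otherwise. Hence $u$ and $v$ have the same prefixes of length less than $k$, and by symmetry the same suffixes. Also $s(u)=\sum_{a\in A}a|u|_a=s(v)$. These data determine $s_j$ for each $j\in J$.
\end{proof}

\begin{lemma}\label{chain}
Let $\omega\in\{0,1\}^\nats$ be balanced and let $I\subseteq\{1,\ldots,n\}$. As $u$ ranges over $\F{n}$, the vector $(s_j(u))_{j\in I}$ takes at most $\Card I+1$ values.
\end{lemma}

\begin{proof}
If $s_i(u)>s_i(v)$ and $s_j(u)<s_j(v)$, then the blocks of $u$ and $v$ between the cuts $i$ and $j$ have sums differing by at least $2$, contrary to balance. So any two of the vectors are comparable coordinatewise, and distinct vectors have distinct coordinate sums. These sums are integers, and by balance any two of them differ by at most $\Card I$.
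\end{proof}

\section{$k$-Abelian complexity \& periodicity}\label{periodicity}

An \emph{affine function} on $\reals^n$ is a function of the form $y\mapsto c+c_1y_1+\cdots+c_ny_n$. We use aperiodicity through the following lemma.

\begin{lemma}\label{span}
Let $\omega\in A^\nats$ be aperiodic. An affine function on $\reals^n$ that vanishes on $\F{n}$ is identically zero.
\end{lemma}

\begin{proof}
Suppose $c+c_1y_1+\cdots+c_ny_n$ vanishes on $\F{n}$. If all the $c_i$ are zero, then so is $c$. Otherwise let $j$ be the largest index with $c_j\neq0$. Then each block of $j-1$ letters in $\omega$ determines the letter after it. Some such block occurs twice, and $\omega$ continues in the same way after both occurrences. So $\omega$ is ultimately periodic, a contradiction.
\end{proof}

\begin{theorem}\label{lower}
Let $\omega\in A^\nats$ be aperiodic, $k\in\ints^+\cup\{+\infty\}$ and $n\geq1$. Then
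\[
\Pk(n)\geq q^{(k)}(n).
\]
If equality holds, then every function $\F{n}\to\reals$ that is constant on $k$-Abelian classes agrees on $\F{n}$ with $M\circ\pi$ for some affine function $M$ on $\reals^J$.
\end{theorem}

\begin{proof}
The functions on $\F{n}$ that are constant on classes form a vector space of dimension $\Pk(n)$. By \eqref{dim}, the affine functions on $\reals^J$ form a space of dimension $q^{(k)}(n)$. By Lemma~\ref{invariant}, $M\mapsto (M\circ\pi)|_{\F{n}}$ is a linear map from the second space to the first. It is injective by Lemma~\ref{span}, since $\pi$ is onto. This gives the inequality, and if the dimensions are equal, the map is also surjective.
\end{proof}

\section{$k$-Abelian complexity of Sturmian words}\label{sturm}

\begin{theorem}\label{main}
Let $k\in\ints^+\cup\{+\infty\}$. An aperiodic word $\omega\in A^\nats$ is binary and balanced if and only if $\Pk(n)=q^{(k)}(n)$ for all $n$.
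\end{theorem}

\begin{proof}[Proof that balance implies equality]
Let $\omega\in\{0,1\}^\nats$ be aperiodic and balanced, and fix $n$. We show that $\pi(u)$ determines the $k$-Abelian class of $u\in\F{n}$.

Let $w$ be a word of length $\ell$, where $1\leq\ell\leq\min\{k,n\}$. Lemma~\ref{chain} with $I=\{1,\ldots,\ell\}$ gives $\rho_\omega(\ell)\leq\ell+1$. So by the case $k=+\infty$ of Theorem~\ref{lower}, every function on $\F{\ell}$ is the restriction of an affine function. In particular there are constants $c,c_1,\ldots,c_\ell$ such that, for $y\in\F{\ell}$,
\[
c+\sum_{i=1}^{\ell}c_iy_i=
\begin{cases}1&\text{if } y=w,\\ 0&\text{otherwise.}\end{cases}
\]
Summing over the $n-\ell+1$ blocks $y$ of length $\ell$ in $u$, we obtain
\begin{equation}\label{count}
|u|_w=(n-\ell+1)\,c+\sum_{i=1}^{\ell}c_i\bigl(s_{n-\ell+i}(u)-s_{i-1}(u)\bigr).
\end{equation}
Since $i-1<k$ and $n-\ell+i>n-k$, the right-hand side depends only on $\pi(u)$, as claimed.

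By Lemma~\ref{chain} with $I=J$, the map $\pi$ takes at most $q^{(k)}(n)$ values on $\F{n}$. Hence $\Pk(n)\leq q^{(k)}(n)$, and Theorem~\ref{lower} gives equality.
\end{proof}

\begin{proof}[Proof of the converse for finite $k$]
Suppose $\Pk=q^{(k)}$. Since $\Pk(1)=2$, we may take $\omega\in\{0,1\}^\nats$. Fix $m\geq1$. We express $s(y)^2$, for $y\in\F{m}$, as an affine function in two ways.

First, $s(y)^2$ depends only on the class of $y$. By Theorem~\ref{lower} at length $m$, there is an affine function $L$ on $\reals^m$ with
\begin{equation}\label{inner}
s(y)^2=L(y)\qquad\text{for all } y\in\F{m}.
\end{equation}
Next let $n=m+2k-2$, and write vectors of $\reals^n$ as concatenations $xyz$ with $|x|=|z|=k-1$ and $|y|=m$. Then $s(y)=s_{n-k+1}(xyz)-s_{k-1}(xyz)$ is determined by $\pi(xyz)$. By Lemma~\ref{invariant} and Theorem~\ref{lower} at length $n$, there is an affine function $M$ with
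\[
s(y)^2=M(\pi(xyz))\qquad\text{for all } xyz\in\F{n}.
\]

The affine functions $xyz\mapsto L(y)$ and $M\circ\pi$ agree on $\F{n}$. By Lemma~\ref{span} they agree on all of $\reals^n$, so we may set $x=z=0^{k-1}$. Each coordinate of $\pi(0^{k-1}y0^{k-1})$ is either $0$ (for $j<k$) or $s(y)$ (for $j>n-k$). Therefore $L(y)=\alpha s(y)+\beta$ for some constants $\alpha$ and $\beta$, and \eqref{inner} becomes
\[
s(y)^2=\alpha s(y)+\beta\qquad\text{for all } y\in\F{m}.
\]
Thus $s$ takes at most two values on $\F{m}$. Its values are consecutive integers, because moving a block one step along $\omega$ changes its sum by at most one. As $m$ was arbitrary, $\omega$ is balanced.
\end{proof}

It remains to treat $k=+\infty$, where the converse is the classical fact that a word of complexity $n+1$ is balanced \cite{MH40,CH}. The proof below uses the usual tools, namely a shortest unbalanced pair and the Rauzy graph (see \cite[Chapter~2]{Lo}).

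\begin{proof}[Proof of the converse for $k=+\infty$]
Suppose $\rho_\omega(n)=n+1$ for all $n$, so that we may take $\omega\in\{0,1\}^\nats$. By Theorem~\ref{lower}, every tail of $\omega$ contains all the factors of $\omega$.

If $\omega$ is not balanced, choose $u,v\in\F{n}$ with $s(u)-s(v)\geq2$ and $n$ minimal, and put $d_j=s_j(u)-s_j(v)$. For $0<j<n$, minimality gives $d_j\leq1$ and $d_n-d_j\leq1$. Hence $d_j=1$ and $d_n=2$, that is, $u=1B1$ and $v=0B0$ for some word $B$. Since $\rho_\omega(n-1)=\rho_\omega(n-2)+1$, the word $B$ is the only factor of length $n-2$ with two right extensions.

Consider the graph with vertex set $\F{n-1}$ in which each word of $\F{n}$ is an edge from its prefix to its suffix. It is strongly connected, since every factor occurs in every tail. It has $n$ vertices and $n+1$ edges, so one vertex has out-degree $2$, one has in-degree $2$, and all other degrees are $1$. The vertex of out-degree $2$ must be $aB$ for some letter $a$. So there is an edge $aBb$ with $b\neq a$, and its endpoint $Bb$ also receives the edge $bBb$.

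Deleting the edge $aBb$ therefore leaves a disjoint union of cycles. There is only one cycle, since a single edge cannot make several cycles strongly connected. This cycle has length $n$, so its edges are the factors of length $n$ of a word of period $n$, and they all have the same sum. But $u$ and $v$ are among them, a contradiction.
\end{proof}

\begin{remark}
Lemma~\ref{invariant} and identity \eqref{count} show that two factors of equal length of a Sturmian word are $k$-Abelian equivalent exactly when they have the same image under $\pi$. This is the Sturmian case of \cite[Proposition~2.8]{KSZ}. Moreover, the proof of Theorem~\ref{lower} applies to any equivalence relation on whose classes $\pi$ is constant. Taking the relation $\mathcal R_k$ (Abelian equivalence together with a common prefix and a common suffix of length $k-1$) gives the stronger lower bound \cite[Theorem~3.2]{KSZ}.
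\end{remark}

\end{document}
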